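\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Sph{\mathbb S^{n-1}}
\def\cE{\mathcal E}
\def\cL{\mathcal L}

\begin{document}

\title[Acute triangles in convex regions]{Hall's Conjecture in Every Dimension Near the Ball, \\ and Global Bounds for Acute Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall conjectured that, among convex regions in $\R^n$, the ball gives three random points the best chance of forming an acute triangle. We prove that the ball is a strict local maximum in the Hausdorff topology for every $n\geq2$, with a stability estimate of optimal order. In this topology the result was known only for $n=2$.

In the plane we find an exact formula for the probability. It shows that no convex region has probability above $0.325$, while the disk has $0.2803\ldots$. It also proves the conjecture for every region within a factor $1.06$ of its ellipse of inertia, however eccentric that ellipse is. Finally, we disprove Khan's Strong Hall's Conjecture. Hall's original conjecture remains open in general.
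\end{abstract}

\section{Which convex region produces the most acute triangles?}

Choose three points independently and uniformly from a region $S\subset\R^n$, and let $p(S)$ be the probability that they form an acute triangle. The value for the unit disk $D$ goes back to Woolhouse in the nineteenth century:
\[ p(D)=\frac4{\pi^2}-\frac18=0.2803\ldots. \]
The square comes surprisingly close, with $0.2747\ldots$ \cite{La}. Throughout, a convex region is a compact convex set with interior points, $|S|$ is its volume, and $B$ is the closed unit ball of $\R^n$.

\subsection{Hall's conjecture}

Hall \cite{Ha} computed $p(B)$ and conjectured that $p(S)\le p(B)$ for all convex regions in $\R^n$. The main progress is due to Khan \cite{Kh}. He proved that the ball is a weak local maximum for $n=2,3$, and that the disk is a local maximum in the Hausdorff topology. He also excluded planar regions of very large isoperimetric ratio. The Hausdorff statement for $n\ge3$, and even the weak statement for $n\geq4$, were left open.

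The best upper bounds we know of for general $S$ are those of Drivas and Retakh \cite{DR}, which hold for arbitrary distributions. They give $p\le 2/3$ in $\R^2$, $p\le10/11$ in $\R^3$, and a lower bound of order $4^{-n}$ for $1-p$ in $\R^n$. They also construct planar distributions with $p$ close to $5/9$, so any global bound near $p(D)$ has to use convexity.

Khan proposed a strengthening as well. Let $F_S(\phi)$ be the probability that the largest angle of the triangle is at most $\phi$. His Strong Hall's Conjecture asserts that $F_S(\phi)\le F_B(\phi)$ for all convex $S$ and all $\phi$.

\subsection{Our results}

We first settle the local problem in all dimensions. Write $B_S$ for the ball with the same volume and centroid as $S$.

\begin{theorem}\label{local}
For each $n\ge2$ there are $\epsilon_n,c_n>0$ such that every measurable set $S$ with $(1-\epsilon_n)B\subset S\subset(1+\epsilon_n)B$ satisfies
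\[ p(S)\le p(B)-c_n\left(\frac{|S\,\Delta\, B_S|}{|S|}\right)^2 . \]
The exponent $2$ cannot be lowered.
\end{theorem}

For convex $S$, the hypothesis says that the Hausdorff distance to $B$ is at most $\epsilon_n$. The next result applies to all convex regions. For independent uniform points $X,Y,Z\in S$, define the \emph{additive energy}
\[ \cE(S)=\mathbb P(X+Y-Z\in S). \]
This quantity is invariant under affine maps.

\begin{theorem}\label{global}
Every convex region $S\subset\R^2$ satisfies
\[ p(S)\le\frac58-\frac34\,\cE(S)\le\frac{13}{40}, \]
and the first inequality is an equality exactly when $S$ is a disk. Every convex region $S\subset\R^n$ satisfies $1-p(S)\ge\frac32\binom{2n}{n}\big/\binom{3n}{n}$.
\end{theorem}

The last bound gives $p\le 9/14$ in $\R^3$, and has order $(16/27)^n$.

In the plane we can also replace the unspecified neighborhood of the disk by an explicit, affinely invariant class. If $S$ has centroid $c$ and covariance matrix $\Sigma$, put
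\[ E_a=\{z:\langle\Sigma^{-1}(z-c),z-c\rangle\le a^2\},\qquad \eta(S)=\frac{4\pi\sqrt{\det\Sigma}}{|S|}-1 . \]
The sets $E_a$ are the ellipses of inertia of $S$. We have $\eta\ge0$, with equality only for ellipses (see \eqref{eta}).

\begin{theorem}\label{affine}
Let $S\subset\R^2$ be a convex region with $E_a\subset S\subset E_{1.06a}$ for some $a>0$. Then $p(S)\le p(D)-\eta(S)/250$, and $p(S)<p(D)$ unless $S$ is a disk.
\end{theorem}

For example, this covers all affine images of convex regions with a rotational symmetry of order $N\ge10$, because $\sec(\pi/10)<1.06$. In contrast, the strengthened conjecture fails.

\begin{theorem}\label{strong}
Let $Q$ be a square. Then $F_Q(\phi)>F_D(\phi)$ for all $\phi>\pi/3$ sufficiently close to $\pi/3$.
\end{theorem}

We do not prove Hall's conjecture in full, even in the plane. Section 6 identifies the inequality that is missing.

\subsection{A discussion of the proofs}

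In Section 2 we use the fact that the probability is a cubic form in $1_S$, and expand it exactly about $1_B$. The method of reducing such an expansion to the sphere is taken from Christ's work on the Riesz--Sobolev inequality \cite{Ch}. The kernel that appears was computed by Hall. The use of spherical harmonics, and of translations to evaluate the local term, comes from \cite{Kh}. What makes every dimension accessible is that most of Hall's kernel is positive definite, so only an explicit remainder has to be diagonalized.

In Section 3 we slice a planar region into parallel chords, as in Blaschke's solution of Sylvester's problem \cite{Bl}. This writes $p$ in terms of the energy and a nonnegative loss, which measures how far the midpoints of parallel chords are from lining up. In Section 4 we compare both terms with the moment of inertia. Section 5 is a direct calculation. The proofs of the computational lemmas are postponed to the appendices.

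\section{The ball is a strong local maximum in every dimension}

In this section we prove Theorem \ref{local}.

\subsection{The set-up}

Let $d\mu=dx/|B|$, and let $\sigma$ be the uniform probability measure on $\Sph$. Let $f(x,y,z)$ be $0$ if the triangle $xyz$ is acute and $1$ otherwise. Define
\[ H(x,y)=\int_B f(x,y,z)\,d\mu(z),\qquad \Phi(x)=\int_B H(x,y)\,d\mu(y). \]
The function $H$ is continuous on $\R^n\times\R^n$. Off the diagonal this follows from dominated convergence. On the diagonal it holds because the points $z$ which give an acute triangle lie in a slab of width $|x-y|$.

Since $H$ is rotation invariant, the operator $G\mapsto\int H(\cdot,y)G(y)\,d\sigma(y)$ on $L^2(\sigma)$ acts on spherical harmonics of degree $j$ by a scalar $\lambda_j$. We prove the following in Appendix A.

\begin{lemma}\label{eigen}
For each $n\ge2$ there is $b>0$ such that $\lambda_1\le-(1-8/\pi^2)\,b$ and $\lambda_j\ge-b/9$ for all $j\ge2$.
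\end{lemma}

Suppose that $(1-\epsilon)B\subset S\subset(1+\epsilon)B$. After a translation and a dilation, which replace $\epsilon$ by at most $C_n\epsilon$, we may assume that $B_S=B$. Put $h=1_S-1_B$, so that $\int h\,d\mu=0$ and $\int xh\,d\mu=0$. Then
\begin{equation}\label{expand}
p(B)-p(S)=3\int\Phi h\,d\mu+3\iint H(x,y)h(x)h(y)\,d\mu^2+\iiint f\,h(x)h(y)h(z)\,d\mu^3 .
\end{equation}
Below, $o(1)$ denotes a quantity which tends to $0$ with $\epsilon$, uniformly in $S$.

We use the coordinates $v=|x|^n-1$ and $u=x/|x|$, in which $d\mu=dv\,d\sigma(u)$. Let $h_\pm$ be the positive and negative parts of $h$, and set
\[ G_\pm(u)=\int h_\pm\,dv,\qquad G=G_+-G_-,\qquad \Gamma=\int(G_+^2+G_-^2)\,d\sigma . \]
Then $\|G\|_{L^2(\sigma)}^2\le\Gamma$ and $\|h\|_1^2\le2\Gamma$, where $\|h\|_1=\int|h|\,d\mu=|S\Delta B|/|B|$.

\subsection{The first term}

Since $f$ is translation invariant, $\Phi(x+\xi)$ is the integral of $f(x,\cdot,\cdot)$ over $(B-\xi)^2$. Therefore
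\[ \Phi(x+\xi)-\Phi(x)=2\int H(x,y)\,(1_{B-\xi}-1_B)(y)\,d\mu(y)+O(|\xi|^2). \]
As $H$ is continuous, the radial function $\Phi$ is $C^1$, with $\nabla\Phi(x)=-2n\int H(x,y)\,y\,d\sigma(y)$. On the unit sphere this equals $-2n\lambda_1x$. Hence, on the support of $h$,
\[ \Phi(x)=\Phi(u)+(2|\lambda_1|+o(1))\,v, \]
where $\Phi(u)$ is a constant and so integrates to zero against $h$.

The functions $h_+$ and $h_-$ take values in $[0,1]$ and are supported on $v\geq0$ and $v\leq0$ respectively. Thus $vh\ge0$ and $\int vh\,dv\ge\frac12(G_+^2+G_-^2)$. It follows that
\[ \int\Phi h\,d\mu\ge(|\lambda_1|-o(1))\,\Gamma . \]

\subsection{The second and third terms}

By uniform continuity, replacing $x$ and $y$ by $x/|x|$ and $y/|y|$ in $H$ changes the double integral in \eqref{expand} by $o(1)\|h\|_1^2$. So this integral equals $\sum_j\lambda_j\|G_j\|^2+o(1)\Gamma$, where $G_j$ is the component of $G$ of degree $j$. The volume condition gives $G_0=0$. The centroid condition gives
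\[ \Big|\int uG\,d\sigma\Big|=\Big|\int\Big(\frac{x}{|x|}-x\Big)h\,d\mu\Big|=o(1)\|h\|_1, \]
so $\|G_1\|^2=o(1)\Gamma$. By Lemma \ref{eigen}, the double integral is at least $-(b/9+o(1))\Gamma$. The triple integral is at most $\|h\|_1^3=o(1)\Gamma$ in absolute value.

\subsection{Combining the terms}

We have shown that
\[ p(B)-p(S)\ge3b\Big(1-\frac8{\pi^2}-\frac19-o(1)\Big)\Gamma . \]
Since $1-8/\pi^2-1/9>0.07$ and $\Gamma\ge\frac12\|h\|_1^2$, the inequality of Theorem \ref{local} follows.

For the exponent, take $S=\{|x|^n\le1+\tau Y(x/|x|)\}$, where $Y\neq0$ is a spherical harmonic of degree $2$. For small $\tau>0$ this set is convex, $\|h\|_1$ is a constant multiple of $\tau$, and each term of \eqref{expand} is $O(\tau^2)$. \qed

\section{No convex region has large probability}

We now derive the exact formula and prove Theorem \ref{global}.

\subsection{Some definitions}

Let $S\subset\R^2$ be a convex region, scaled to have area $\pi$. For $\theta\in[0,\pi)$, take orthonormal coordinates $(s,t)$ with the $s$-axis in direction $\theta$. Write the chord of $S$ at height $t$ as $|s-m(t)|\le x(t)$. Let $t,t'$ be independent with density $2x(t)/\pi$, and abbreviate
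\[ x=x(t),\quad y=x(t'),\quad m=m(t),\quad m'=m(t'),\quad \delta=m-m'. \]
We use $\E$ for expectation with $\theta$ fixed, and $\langle\,\cdot\,\rangle$ for the average over $\theta$. Define
\[ \Psi(x,y,\delta)=\frac14\int_{-1}^1\Big[\big(x^2-(\delta+yu)^2\big)_++\big(y^2-(\delta+xu)^2\big)_+\Big]du \]
and $\ell(x,y,\delta)=\Psi(x,y,0)-\Psi(x,y,\delta)$. Both functions are symmetric in $x,y$, even in $\delta$, and homogeneous of degree $2$. Let $e(x,y)$ be the symmetric function which equals $2y^2-y^3/x$ for $x\ge y$. The next lemma is proved in Appendix B.

\begin{lemma}\label{ell}
Let $x\ge y>0$, $d=x-y$ and $\delta\ge0$. Then $\Psi(x,y,0)=\frac12(x^2+y^2)-\frac13e(x,y)$, and
\[ \ell(x,y,\delta)=\begin{cases}\dfrac{\delta^2}2-\dfrac{x+y}{12xy}(\delta-d)_+^2(\delta+2d),&\delta\le x+y,\\[6pt] \Psi(x,y,0),&\delta\ge x+y.\end{cases} \]
Moreover, $\ell$ is nondecreasing in $\delta$, and positive for $\delta>0$.
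\end{lemma}

We define the \emph{loss} of $S$ to be $\cL(S)=\langle\E\,\ell(x,y,\delta)\rangle$.

\subsection{An exact formula}

\begin{lemma}\label{exact}
For every convex region $S$ of area $\pi$, we have $\langle\E x^2\rangle=3/4$ and
\begin{equation}\label{formula}
p(S)=\frac58-\frac34\,\cE(S)-\frac32\,\cL(S).
\end{equation}
\end{lemma}

\begin{proof}
Write two points as $X=(s,t)$ and $Y=(s',t)$ in the coordinates adapted to the line through them. The Blaschke--Petkantschin formula \cite{Sa} states that $dX\,dY=|s-s'|\,ds\,ds'\,dt\,d\theta$. Integrating over $S^2$ gives $\pi^2=\iint\frac13(2x)^3\,dt\,d\theta$, which is the first claim.

A triangle has at most one obtuse angle. So the angles at $X$ and $Y$ are both acute with probability $1-\frac23(1-p)=\frac13+\frac23p$. If $Z=(s'',t')$, this event says that $s''$ lies between $s$ and $s'$. For a chord $[m-x,m+x]$, the integral of $|s-s'|$ over the pairs which enclose $s''$ is $2x\,(x^2-(s''-m)^2)_+$. We integrate $s''$ over the chord at height $t'$ and symmetrize in $t,t'$ to obtain
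\begin{equation}\label{strip}
\frac13+\frac23\,p(S)=\langle\E\Psi(x,y,\delta)\rangle=\frac34-\frac13\langle\E\, e(x,y)\rangle-\cL(S).
\end{equation}

Now let $g_S(z)=|S\cap(S+z)|$, so that $\cE(S)=|S|^{-3}\int g_S^2$. If $z$ has length $r$ and is parallel to the $s$-axis, then $g_S(z)=\int(2x(t)-r)_+\,dt$. Since
\[ \int_0^\infty r\,(2x-r)_+(2y-r)_+\,dr=\frac43\,xy\,e(x,y), \]
polar coordinates give $\cE(S)=\frac23\langle\E\,e(x,y)\rangle$. Substituting this in \eqref{strip} proves \eqref{formula}.
\end{proof}

\subsection{Finishing the proof}

The remaining ingredient is a standard consequence of concavity, of the type used in \cite{GZ}. We do not claim it as new.

\begin{lemma}\label{energy}
Every convex region $S\subset\R^n$ satisfies $\cE(S)\ge\binom{2n}n\big/\binom{3n}n$.
\end{lemma}

\begin{proof}
Assume $|S|=1$. By the Brunn--Minkowski inequality, $g_S^{1/n}$ is concave on its support, and it equals $1$ at the origin. Hence the sets $C_\tau=\{g_S\ge(1-\tau)^n\}$ have $|C_\tau|/\tau^n$ nonincreasing on $(0,1)$. We also have $\int g_S=1$ and
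\[ \int g_S^j=jn\int_0^1(1-\tau)^{jn-1}|C_\tau|\,d\tau . \]
Apply Chebyshev's integral inequality to the nonincreasing functions $(1-\tau)^n$ and $|C_\tau|/\tau^n$, with weight $\tau^n(1-\tau)^{n-1}$. With $\mathrm B$ the beta function, this gives
\[ \cE(S)=\frac{\int g_S^2}{\int g_S}\ge\frac{2\,\mathrm B(n+1,2n)}{\mathrm B(n+1,n)}=\binom{2n}n\Big/\binom{3n}n. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
In the plane, $\cL\ge0$ and $\cE\ge2/5$, so both inequalities follow from \eqref{formula}. The loss vanishes exactly when $m$ is constant for almost every $\theta$. This means that $S$ is symmetric in almost every line through its centroid, so $S$ is a disk.

In $\R^n$, let $W=X+Y-Z$. The angle at $Z$ is obtuse exactly when $|Z-W|<|X-Y|$. On the event $W\in S$, which has probability $\cE(S)$, exchanging $(X,Y)$ with $(Z,W)$ preserves measure and reverses this inequality. So the angle at $Z$ is obtuse with probability at least $\cE(S)/2$. Thus $1-p(S)\ge\frac32\cE(S)$, and we apply Lemma \ref{energy}.
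\end{proof}

\section{Hall's conjecture holds for regions close to an ellipse}

In this section we prove Theorem \ref{affine}.

\subsection{The set-up}

After a similarity, $S=AK$, where $\det A=1$ and $K$ has area $\pi$, centroid $0$ and scalar covariance matrix. By hypothesis $rD\subset K\subset RD$ with $R=1.06r$, and necessarily $r\le1\le R$. Consequently
\begin{equation}\label{numbers}
r>0.943,\qquad R-r\le0.06,\qquad \Delta:=R^2-r^2\le0.1236,\qquad R^2+r^2\le2.1236 .
\end{equation}
From now on, $x,y,m,\delta$ refer to the chords of $K$.

Let $\varrho$ be the radial function of $K$, and denote averages over the circle by a bar. Then $\overline{\varrho^2}=1$, and the mean of $|z|^2$ over $K$ is $\frac12\overline{\varrho^4}$. As $\eta$ is affinely invariant,
\begin{equation}\label{eta}
\eta:=\eta(S)=\overline{\varrho^4}-1=\overline{(\varrho^2-1)^2},
\end{equation}
and each coordinate has variance $(1+\eta)/4$ on $K$. In every direction we therefore have
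\[ \E m=\E t=\E[mt]=0,\qquad \E t^2=\E m^2+\tfrac13\E x^2=\tfrac14(1+\eta). \]
Put $V_\theta=\E m^2$. Since $\langle\E x^2\rangle=3/4$, we obtain the identity
\begin{equation}\label{V}
\langle V_\theta\rangle=\eta/4 .
\end{equation}

In the coordinates adapted to a direction $\theta$ and to its image $\theta'$, the map $A$ has the form $(s,t)\mapsto(\alpha(s+\kappa t),t/\alpha)$, where $\alpha$ and $\kappa$ depend on $\theta$. Furthermore, $d\theta'=\alpha^{-2}d\theta$. Since $\ell$ is homogeneous of degree $2$,
\begin{equation}\label{shear}
\cL(S)=\big\langle\E\,\ell\big(x,y,\delta+\kappa(\theta)(t-t')\big)\big\rangle .
\end{equation}

\subsection{The energy term}

\begin{lemma}\label{tangent}
We have $\cE(D)-\cE(K)\le0.4135\,\eta$.
\end{lemma}

\begin{proof}
Let $U=1_D*1_D*1_D$, regarded as a function of the radius $\rho$. By Plancherel's theorem, $\pi^3\cE(K)=(2\pi)^{-2}\int|\widehat{1_K}|^4$. Convexity of $|\cdot|^4$ then gives
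\[ \pi^3\big(\cE(K)-\cE(D)\big)\ge4\int(1_K-1_D)\,U . \]
From $\widehat{1_D}(\xi)=2\pi J_1(|\xi|)/|\xi|$ we get $U'(\rho)=-4\pi^2\int_0^\infty J_1(\xi)^3J_1(\rho\xi)\,d\xi/\xi$. The measure $d\xi/\xi$ is scale invariant, so H\"older's inequality shows that $|U'(\rho)|\le|U'(1)|$. We also have $U=1_D*g_D$, and $g_D(z)=\pi-\phi-\sin\phi$ when $|z|=2\sin(\phi/2)$ with $0\le\phi\le\pi$. Hence
\[ U'(1)=-2\int_0^\pi(\pi-\phi-\sin\phi)\cos\phi\,d\phi=-4 . \]
Since $K$ and $D$ have equal areas, it follows that
\[ \int(1_K-1_D)\,U=\int_0^{2\pi}\!\!\int_1^{\varrho(\phi)}\big(U(\rho)-U(1)\big)\rho\,d\rho\,d\phi\ge-\frac{4\pi}3\,\overline{(\varrho-1)^2(2\varrho+1)} . \]
The function $(2\varrho+1)/(\varrho+1)^2$ is decreasing, and is below $0.765$ for $\varrho\ge0.943$. By \eqref{eta}, we conclude that $\cE(D)-\cE(K)\le\frac{16}{3\pi^2}\cdot0.765\,\eta\le0.4135\,\eta$.
\end{proof}

\subsection{The loss term}

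The next lemma, proved in Appendix B, says that $\ell$ is close to $\delta^2/2$ unless both chords are short.

\begin{lemma}\label{pair}
Suppose that a convex region lies between two disks centered at the origin whose squared radii differ by at most $\Delta_*$. Let $w(x)=\min\{1,\Delta_*/(2x^2)\}$. Then any two parallel chords of the region satisfy
\[ \ell(x,y,\delta)\ge\tfrac12\delta^2\big(1-\min\{w(x),w(y)\}\big). \]
\end{lemma}

We use it to bound \eqref{shear} one direction at a time.

\begin{lemma}\label{direction}
For every $\theta$ and every $\kappa\in\R$, we have $\E\,\ell\big(x,y,\delta+\kappa(t-t')\big)\ge0.838\,V_\theta$.
\end{lemma}

\begin{proof}
Write $V=V_\theta$, which we may assume is positive, and define $k\ge0$ by $\kappa^2\,\E t^2=k^2V$.

We first show that $V$ is small. The squared norms of the endpoints of a chord differ by $4x|m|$, so $4x|m|\le\Delta$. For $|t|<r$ we have $x\ge\sqrt{r^2-t^2}$, and thus $2xm^2\le\Delta^2/(8\sqrt{r^2-t^2})$. For $|t|\geq r$ we have $x+|m|\le\sqrt\Delta$, and thus $2xm^2\le\frac8{27}\Delta^{3/2}$. By \eqref{numbers},
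\[ V=\frac1\pi\int2xm^2\,dt\le\frac{\Delta^2}8+\frac{16}{27\pi}(R-r)\Delta^{3/2}<\frac1{400}. \]
Since $\E t^2\ge1/4$, this gives $|\kappa|\le k/10$.

Suppose for now that $k\le5/4$, and let $0\le\tau\le1$. The region with half-lengths $x(t)$ and midpoints $\tau m(t)$ is convex, and still lies between $rD$ and $RD$. Shear it so that its midpoints become $\tilde m=\tau m+\kappa t$. The shear has singular values $\nu$ and $1/\nu$, with $\nu-1/\nu=|\kappa|$. So Lemma \ref{pair} applies to the sheared region with
\[ \Delta_*=R^2\nu^2-\frac{r^2}{\nu^2}=\Delta\Big(1+\frac{\kappa^2}2\Big)+(R^2+r^2)|\kappa|\sqrt{1+\frac{\kappa^2}4}\le0.1236+0.214k . \]
The kernel $\min\{w(x),w(y)\}=\int_0^11_{w(x)>u}1_{w(y)>u}\,du$ is positive semidefinite. We may therefore drop the cross term in $(\tilde m-\tilde m')^2$ to obtain
\[ \tfrac12\E\big[(\tilde m-\tilde m')^2\min\{w(x),w(y)\}\big]\le\E\big[\tilde m^2w(y)\big]=\E\tilde m^2\cdot\E w(y). \]
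Now $2xw(x)$ is at most $\Delta_*/x$, and also at most $\sqrt{2\Delta_*}$. We use the first bound for $|t|<r$ and the second for $|t|\geq r$. Together with $\sqrt{\Delta_*}\le0.18+\Delta_*/0.72$, this gives
\[ \E w(y)\le\Delta_*+\frac2\pi(R-r)\sqrt{2\Delta_*}\le\Delta_*+0.055\sqrt{\Delta_*}\le0.143+0.231k . \]
Since $\E\tilde m=0$ and $\E\tilde m^2=(\tau^2+k^2)V$, we conclude that
\begin{equation}\label{tk}
\E\,\ell\big(x,y,\tau\delta+\kappa(t-t')\big)\ge(\tau^2+k^2)(0.857-0.231k)\,V .
\end{equation}

Take $\tau=1$. For $k\le1/2$, the coefficient of $V$ is at least $0.857-0.231k+0.74k^2\ge0.838$. For $1/2\le k\le5/4$, it is at least $0.857-0.231k+0.56k^2\ge0.857$.

Finally, suppose that $k>5/4$. By Lemma \ref{ell}, multiplying the last argument of $\ell$ by $\tau=5/(4k)$ can only decrease $\ell$. This replaces $k$ by $5/4$, and \eqref{tk} then gives the lower bound $\frac{25}{16}\cdot0.56\,V>0.838\,V$.
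\end{proof}

\subsection{Combining the terms}

By \eqref{V}, \eqref{shear} and Lemma \ref{direction}, we have $\cL(S)\ge0.838\,\eta/4$. Also $\cE(S)=\cE(K)$ and $\cL(D)=0$. So \eqref{formula} and Lemma \ref{tangent} give
\[ p(S)-p(D)\le\Big(\frac34\cdot0.4135-\frac38\cdot0.838\Big)\eta\le-\frac{\eta}{250}. \]
If $\eta=0$, then $S$ is an ellipse and $\cE(S)=\cE(D)$. In this case Theorem \ref{global} shows that $p(S)<p(D)$ unless $S$ is a disk. \qed

\section{The Strong Hall's Conjecture is false}

We now prove Theorem \ref{strong} by comparing shape densities at the equilateral triangle. Shape densities for disks and polygons were studied by Kendall \cite{Ke} and by Kendall and Le \cite{KL}. We compute the two values we need directly.

Identify $\R^2$ with $\mathbb C$. The shape $\zeta=(Z-X)/(Y-X)$ of the random triangle has density
\[ M_S(\zeta)=|S|^{-3}\int_{\mathbb C}|z|^2\,\big|S\cap(S-z)\cap(S-\zeta z)\big|\,dz . \]
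This function is continuous, and $M_S(\zeta)=M_S(1-\zeta)$. For $\phi>\pi/3$, the shapes with largest angle at most $\phi$ form a set of positive area, which shrinks to the points $\omega=e^{i\pi/3}$ and $1-\omega$ as $\phi\downarrow\pi/3$. It is therefore enough to show that $M_Q(\omega)>M_D(\omega)$.

\subsection{The square}

Let $Q$ be the unit square and $|z|=r$. The intersection has area $(1-ar)_+(1-br)_+$, where $a\ge b$ are the widths, along the two axes, of the equilateral triangle $0,z/r,\omega z/r$. The circle of directions splits into $24$ arcs. On each of them, $a=\cos\psi$ and $b=\cos(\pi/6-\psi)$ with $0\le\psi\le\pi/12$. Substituting $u=\tan\psi$, we find
\begin{align*}
M_Q(\omega)&=24\int_0^{\pi/12}\Big(\frac1{20a^4}-\frac b{30a^5}\Big)d\psi=\frac25\int_0^{2-\sqrt3}(3-\sqrt3-u)(1+u^2)\,du\\
&=\frac{89}{10}-\frac{76\sqrt3}{15}=0.1242\ldots.
\end{align*}

\subsection{The disk}

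Let $I(r)$ be the area common to three unit disks centered at the vertices of an equilateral triangle of side $r$. It vanishes for $r\ge\sqrt3$. For smaller $r$, the three corners of the intersection are at distance $\sqrt{1-r^2/4}-r/(2\sqrt3)$ from its center, so each boundary arc has a chord $\sqrt3$ times as long. As $r$ grows, each arc moves inward at speed $1/\sqrt3$, perpendicular to its chord. Hence $-I'(r)=3\sqrt{1-r^2/4}-\frac{\sqrt3}2r$, and integration by parts gives
\[ M_D(\omega)=\frac2{\pi^2}\int_0^{\sqrt3}r^3I(r)\,dr=\frac1{2\pi^2}\int_0^{\sqrt3}r^4\big(-I'(r)\big)\,dr=\frac1\pi-\frac{9\sqrt3}{8\pi^2}=0.1208\ldots. \]
This is smaller than $M_Q(\omega)$. \qed

The example says nothing about $\phi\ge\pi/2$, which is the range that Khan checked numerically near the disk.

\section{What is left of Hall's conjecture in two dimensions}

By Lemma \ref{exact}, the planar conjecture is equivalent to the inequality
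\[ \cE(D)-\cE(S)\le2\,\cL(S) \]
for all convex regions of area $\pi$. As $K$ approaches the disk, the proof of Lemma \ref{tangent} bounds the left side by $(4/\pi^2+o(1))\eta$. If $\ell$ were exactly $\delta^2/2$, the right side would be at least $\eta/2$. The obstacle is the cubic correction in Lemma \ref{ell}. It appears only for pairs of parallel chords such that neither projects into the other. We have been able to control it under the hypothesis of Theorem \ref{affine}, but not for all convex regions.

\appendix

\section{The proof of the lemma used in Theorem \ref{local}}

\begin{proof}[Proof of Lemma \ref{eigen}]
Let $x,y\in\Sph$ be distinct and not antipodal, and let $T(a)=\mu(\{z\in B:z_1>a\})$. The points $z\in B$ which make the angle at $x$ obtuse form a cap of measure $T(|x-y|/2)$, and the same holds at $y$. The angle at $z$ is obtuse when $z$ lies in the ball with diameter $xy$. The boundary of this ball meets $\Sph$ in the hyperplane through $(x+y)/2$ perpendicular to $x+y$. So the part of this ball inside $B$ consists of a half-ball and a cap of $B$. This recovers Hall's formula
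\[ H(x,y)=2\,T\Big(\frac{|x-y|}2\Big)+T\Big(\frac{|x+y|}2\Big)+\frac12\Big(\frac{|x-y|}2\Big)^n . \]
Let $a_j$ and $b_j$ be the eigenvalues of the kernels $T(|x-y|/2)$ and $\frac12(|x+y|/2)^n$. Replacing $y$ by $-y$ multiplies the $j$-th eigenvalue by $(-1)^j$, so
\begin{equation}\label{lambda}
\lambda_j=\big(2+(-1)^j\big)a_j+(-1)^jb_j .
\end{equation}
Two unit balls intersect in two equal caps. Thus $T(|x-y|/2)=\frac12\int1_{B+x}1_{B+y}\,d\mu$ is a positive semidefinite kernel, and $a_j\ge0$ for all $j$.

Put $q=(1+\langle x,y\rangle)/2$. We use the Funk--Hecke and Rodrigues formulas \cite{Gr} and integrate by parts $j$ times. This shows that a kernel $\psi(q)$ has $j$-th eigenvalue
\[ \frac{C_n}{\Gamma(j+\frac{n-1}2)}\int_0^1\psi^{(j)}(q)\,\big(q(1-q)\big)^{j+\frac{n-3}2}\,dq, \]
with $C_n>0$ independent of $j$ and $\psi$. The boundary terms vanish in both cases below.

For $\psi=\frac12q^{n/2}$, the formula gives $b_0>0$ and
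\[ \frac{b_{j+1}}{b_0}=\prod_{i=0}^{j}\frac{n-2i}{3n-2+2i}. \]
Every factor has absolute value less than $1$. In particular, $b:=b_1>0$ and $b_2\ge0$, and for $j\ge3$,
\[ |b_j|\le|b_3|=\frac{(n-2)\,|n-4|}{3n(3n+2)}\,b\le\frac b9 . \]
By \eqref{lambda}, $\lambda_j\ge-b/9$ for all $j\ge2$.

For $\psi=T(\sqrt{1-q})$ we have $\psi'(q)=\frac{\gamma_n}2q^{(n-1)/2}(1-q)^{-1/2}$, where $\gamma_n=\Gamma(\frac n2+1)/(\sqrt\pi\,\Gamma(\frac{n+1}2))$. Taking $j=1$, we obtain
\[ r_n:=\frac{a_1}{b_1}=\frac{2\gamma_n}n\cdot\frac{\mathrm B(n,\frac n2)}{\mathrm B(n-\frac12,\frac{n+1}2)}=\frac{\Gamma(\frac n2)^2\,\Gamma(n)}{\sqrt\pi\,\Gamma(\frac{n+1}2)^2\,\Gamma(n-\frac12)} . \]
Thus $r_2=8/\pi^2$, $r_3=2/3$, and
\[ \frac{r_{n+2}}{r_n}=\frac{n^3}{(n+1)(n^2-\frac14)}<1 . \]
Hence $r_n\le8/\pi^2$ for all $n\ge2$, and $\lambda_1=a_1-b_1\le-(1-8/\pi^2)\,b$.
\end{proof}

\section{The proofs of the lemmas used in Theorems \ref{global} and \ref{affine}}

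\begin{proof}[Proof of Lemma \ref{ell}]
If $\delta\ge x+y$, then $\Psi=0$. Otherwise let $o=(\delta-d)_+\le2y$, the length by which the shorter chord overhangs the longer one. Direct integration gives
\begin{align*}
\frac12\int_{-1}^1\big(x^2-(\delta+yu)^2\big)_+du&=x^2-\delta^2-\frac{y^2}3+\frac1{2y}\Big(xo^2+\frac{o^3}3\Big),\\
\frac12\int_{-1}^1\big(y^2-(\delta+xu)^2\big)_+du&=\frac1{2x}\Big(\frac{4y^3}3-yo^2+\frac{o^3}3\Big).
\end{align*}
The average of these two expressions is $\Psi$, which yields both formulas. On $[0,x+y]$ we have
\[ \partial_\delta\ell=\delta-\frac{x+y}{4xy}(\delta^2-d^2)_+ . \]
This function is concave, has slope $1$ at $\delta=0$, and vanishes at both endpoints. So it is positive in between.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pair}]
We may assume that $x\ge y$ and $\delta\ge0$. Since $\ell\ge0$, we may also assume that $\Delta_*<2x^2$. We must then show that $2\ell\ge\delta^2(1-\Delta_*/(2x^2))$. Comparing the norms of the endpoints of each chord gives $4x|m|\le\Delta_*$ and $4y|m'|\le\Delta_*$. Hence $\delta\le\Delta_*(x+y)/(4xy)$.

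If $\delta\le d$, then $\ell=\delta^2/2$. If $d<\delta\le x+y$, then $\delta-d\le2y\delta/(x+y)$ and $\delta+2d\le3\delta$. So Lemma \ref{ell} gives
\[ \frac{\delta^2}2-\ell\le\frac{y\,\delta^3}{x(x+y)}\le\frac{\Delta_*\delta^2}{4x^2}. \]

It remains to treat $\delta>x+y$, when the projections of the chords to the $s$-axis are disjoint. Rescale so that $x=1$, and hence $\Delta_*<2$. Then $|m|<1/2$, so the longer chord meets the line $s=0$ and the shorter one does not. The line containing the shorter chord must therefore miss the inner disk, which forces $|m'|+y\le\sqrt{\Delta_*}$. Thus $\delta\le\delta_0-y$, where $\delta_0=\sqrt{\Delta_*}+\Delta_*/4<2$. Consequently,
\[ 2\ell=1-\frac{y^2}3+\frac{2y^3}3\ge1-\frac y2\ge\Big(1-\frac y{\delta_0}\Big)^2\ge\frac{\delta^2}{\delta_0^2}. \]
Finally, $\delta_0^{-2}\ge1-\Delta_*/2$, because
\[ \delta_0^2\Big(1-\frac{\Delta_*}2\Big)=\Delta_*\Big(1-\frac{\Delta_*}2\Big)\Big(1+\frac{\sqrt{\Delta_*}}4\Big)^2\le\frac12\Big(1+\frac{\sqrt2}4\Big)^2<1 . \qedhere \]
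\end{proof}

\end{document}
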